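\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{url}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\ex}{ex}

\title{A short proof of the Tur\'an bound for blow-ups of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grzesik, Janzer and Nagy proved that $\ex(n,H)=O(n^{2-1/r})$ for a family of bipartite graphs $H$ that contains every $r$-degenerate blow-up of a tree. We give a short, self-contained proof of their most general theorem, with the explicit bound $\frac12\binom h2^{1/r}n^{2-1/r}$, where $h$ is the number of vertices of $H$. We run their random walk on tuples with repetition, where it cannot get stuck, and finish with one union bound. Neither supersaturation nor dependent random choice is needed.
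\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,H)$ is the largest number of edges that a graph on $n$ vertices can have without containing a copy of $H$. For most bipartite graphs $H$ its order of growth is unknown; see F\"uredi and Simonovits~\cite{FS} for background.

K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} showed that $\ex(n,K_{r,t})=O(n^{2-1/r})$. Erd\H{o}s suggested that this bound extends to all bipartite graphs that are \emph{$r$-degenerate}, meaning that every subgraph has a vertex of degree at most $r$.

\begin{conj}[Erd\H{o}s \cite{Erdos}]\label{conj:erdos}
Every $r$-degenerate bipartite graph $H$ satisfies $\ex(n,H)=O(n^{2-1/r})$.
\end{conj}

A counterexample with $r=2$ was given by OpenAI~\cite{OpenAI} in 2026, so the question now is which graphs obey the bound. The classical positive result is implicit in work of F\"uredi. Alon, Krivelevich and Sudakov later proved it by dependent random choice.

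\begin{theorem}[F\"uredi \cite{Furedi}; Alon, Krivelevich, Sudakov \cite{AKS}]\label{thm:furedi}
If all vertices in one class of a bipartite graph $H$ have degree at most $r$, then $\ex(n,H)=O(n^{2-1/r})$.
\end{theorem}

Grzesik, Janzer and Nagy extended this to subgraphs of the following graphs.

\begin{defi}\label{def:blownup}
Let $r\le t$ and $k$ be positive integers. Take disjoint sets $Y_0,Y_1,\ldots,Y_k$, called \emph{blocks}, with $|Y_0|=r$ and $|Y_i|=t$ for $i\ge1$. For each $i\ge 1$, choose a set $X_i$ of $r$ vertices inside one block $Y_j$ with $j<i$, and join $X_i$ completely to $Y_i$. The result is an \emph{$(r,t)$-blownup tree}.
\end{defi}

\begin{theorem}[Grzesik, Janzer, Nagy \cite{GJN}]\label{thm:GJN}
Every $(r,t)$-blownup tree $L$ satisfies $\ex(n,L)=O(n^{2-1/r})$.
\end{theorem}

Their proof combines supersaturation with a random walk. Jiang and Longbrake~\cite{JL} gave a second proof, through a nested form of dependent random choice, as part of a more general counting theorem. Recently, Wang and Yang~\cite{WY} used random homomorphisms to prove the same bound for another class, the star-flip graphs. They recover Theorem~\ref{thm:furedi}, but do not treat blownup trees.

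The purpose of this note is to give a simpler proof of Theorem~\ref{thm:GJN}. It yields the following form of the theorem, valid for every $n$.

\begin{theorem}\label{thm:main}
Let $H$ be a subgraph of an $(r,t)$-blownup tree, with $h\ge2$ vertices. Then
\begin{equation}\label{eq:bound}
\ex(n,H)\le \frac12\binom h2^{1/r}n^{2-1/r}.
\end{equation}
\end{theorem}

The remaining results of \cite{GJN} hold with the same constant. Let $A$ and $B$ be disjoint sets of size $r+m$, with $r$-subsets $A_0\subseteq A$ and $B_0\subseteq B$. Join $A_0$ completely to $B$ and $B_0$ completely to $A$. Then, for each $r$-subset $P$ of $A$ or of $B$, add $m$ new vertices with neighbourhood $P$. The subgraphs of these graphs are called $r$-degenerate bipartite graphs of \emph{complexity at most $2$} in \cite{GJN}.

\begin{theorem}\label{thm:complexity}
The bound \eqref{eq:bound} holds for every $r$-degenerate bipartite graph $H$ of complexity at most $2$ with $h\ge2$ vertices.
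\end{theorem}

A \emph{blow-up} of a tree has an independent set $I(u)$, of any size, for each vertex $u$ of the tree, and a complete bipartite graph between $I(u)$ and $I(v)$ for each edge $uv$.

\begin{cor}\label{cor:blowup}
The bound \eqref{eq:bound} holds for every $r$-degenerate blow-up $H$ of a tree with $|V(H)|=h\ge2$.
\end{cor}

Section~\ref{sec:proofs} contains the three proofs, and Section~\ref{sec:remarks} contains two remarks and a problem.

We close with the method and its sources. The idea of embedding $L$ along a stationary random walk is that of Grzesik, Janzer and Nagy; for $r=1$ it is the branching random walk used by Conlon, Kim, Lee and Lee~\cite{CKLL}. The walk in \cite{GJN} moves between $r$-sets and picks each block without repetition. It can get stuck, so the embedding is only partially defined. The proof there applies the Erd\H{o}s--Simonovits supersaturation theorem~\cite{ES} to make an auxiliary graph dense, and sets a threshold for $r$-sets of small degree. It then estimates both the chance of meeting such a set and the chance of reusing a vertex.

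We use $r$-tuples with repetition, as is customary in dependent random choice \cite{AKS,JL}. The walk is then always defined and exactly stationary. It can fail only by giving two vertices the same image, and, like Wang and Yang~\cite{WY}, we bound this probability one pair at a time. The observation that completes the proof is Lemma~\ref{lem}(ii). It shows that the probability is at most $1/D$, where $D$ is the plain average size of the common neighbourhood of an $r$-tuple. This inequality replaces the supersaturation theorem, the threshold and both estimates. All that remains is the count of stars from \cite{KST}.

\section{The proofs}\label{sec:proofs}

Let $G$ be a graph with vertex set $V$, where $|V|=n$, and with $e\ge1$ edges. For a tuple $a\in V^r$, whose entries need not be distinct, let $N(a)$ be the set of vertices adjacent to all its entries, and let $d(a)=|N(a)|$. Write $D$ for the average of $d(a)$ over $V^r$. A vertex $v$ belongs to $N(a)$ for exactly $\deg(v)^r$ tuples $a$, so by convexity
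\begin{equation}\label{eq:D}
D=\frac1{n^r}\sum_{v\in V}\deg(v)^r\ge\frac{(2e)^r}{n^{2r-1}}.
\end{equation}
Hence, to prove \eqref{eq:bound}, it is enough to show that $D\le\binom h2$ whenever $G$ is $H$-free.

Put $Z=\sum_{a\in V^r}d(a)^r>0$. Call a random tuple $x\in V^r$ \emph{stationary} if $\mathbb P(x=a)=d(a)^r/Z$ for all $a$. In particular, a stationary tuple always has a common neighbour.

\begin{lemma}\label{lem}
Let $x$ be stationary.
\begin{enumerate}[(i)]
\item If, given $x$, the $r$ entries of $y$ are independent uniform elements of $N(x)$, then $y$ is stationary.
\item $\mathbb E[1/d(x)]\le 1/D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $b\in N(a)^r$ if and only if $a\in N(b)^r$. Therefore
\[
\mathbb P(y=b)=\sum_{a\in N(b)^r}\frac{d(a)^r}{Z}\cdot\frac1{d(a)^r}=\frac{d(b)^r}{Z}.
\]

(ii) The function $s\mapsto s^{r-1}$ is non-decreasing for $s\ge 0$ (we take $0^0=1$), and the numbers $d(a)-D$ sum to zero. Thus
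\[
0\le\sum_{a}\bigl(d(a)-D\bigr)\bigl(d(a)^{r-1}-D^{r-1}\bigr)=Z-D\sum_a d(a)^{r-1},
\]
and so $\mathbb E[1/d(x)]\le\sum_a d(a)^{r-1}/Z\le 1/D$.
\end{proof}

When an $r$-set of vertices is mapped into $V$, we list the set in a fixed order and regard its image as a tuple.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H\subseteq L$, with $L$ as in Definition~\ref{def:blownup}, and let $G$ be $H$-free. Choose a stationary tuple $x_0$. For $i=0,1,\ldots,k$ in turn, map the vertices of $Y_i$, one by one, to independent uniform elements of $N(x_i)$, where $x_i$ denotes the image of $X_i$ for $i\ge1$.

If $X_i\subseteq Y_j$, then, given $x_j$, the entries of $x_i$ are independent uniform elements of $N(x_j)$. By Lemma~\ref{lem}(i) and induction, every $x_i$ is stationary. So every $N(x_i)$ is non-empty, and we obtain a homomorphism $f\colon L\to G$.

Suppose that $u$ is mapped before $v$, and that $v\in Y_i$. Given all choices made before $v$, the vertex $f(v)$ is uniform in $N(x_i)$. Hence, by Lemma~\ref{lem}(ii),
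\begin{equation}\label{eq:collision}
\mathbb P\bigl(f(u)=f(v)\bigr)\le\mathbb E[1/d(x_i)]\le 1/D.
\end{equation}
Since $G$ is $H$-free, some two vertices of $H$ always receive the same image. The union bound gives $1\le\binom h2/D$, as required.
\end{proof}

This completes the proof of Theorem~\ref{thm:GJN}. For graphs of complexity at most $2$, only the start of the process changes.

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
Let $G$ be $H$-free. Choose $f(A_0)$ stationary, and map the vertices of $B$ to independent uniform elements of $N(f(A_0))$. The pair $(f(A_0),f(B_0))$ takes each value $(a,b)$ with $b\in N(a)^r$ with probability $1/Z$. By symmetry, $f(B_0)$ is stationary and, given $f(B_0)$, the entries of $f(A_0)$ are independent uniform elements of $N(f(B_0))$. Map the vertices of $A\setminus A_0$ to further independent uniform elements of $N(f(B_0))$.

By Lemma~\ref{lem}(i), every $r$-subset $P$ of $A$ or of $B$ now has a stationary image. Map each remaining vertex independently to a uniform element of $N(f(P))$, where $P$ is its neighbourhood. This defines a homomorphism.

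If $u,v\in A_0$ are distinct, conditioning on $f(B_0)$ and applying Lemma~\ref{lem}(ii) gives $\mathbb P(f(u)=f(v))\le1/D$. For any other pair, the later vertex is drawn uniformly from the common neighbourhood of a stationary tuple, so the same bound follows as in \eqref{eq:collision}. The union bound over pairs of vertices of $H$ again gives $D\le\binom h2$.
\end{proof}

Finally, we place each $r$-degenerate blow-up of a tree inside a blownup tree. The grouping of the sets $I(u)$ is the one used in \cite{GJN}, carried out from the root downwards.

\begin{proof}[Proof of Corollary~\ref{cor:blowup}]
Let $H$ be a blow-up of a tree $T$. We may assume that $T$ has an edge. Call $v\in V(T)$ \emph{large} if $|I(v)|>r$, and \emph{small} otherwise. As $H$ is $r$-degenerate, it contains no $K_{r+1,r+1}$. So for large $v$ the set $W(v)=\bigcup_{w:\,vw\in E(T)}I(w)$ has at most $r$ elements, and all neighbours of $v$ are small.

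Root $T$ at a small vertex and put its set in a block $Y_1$. Treat the other vertices $v$ in order of distance from the root, writing $z$ for the parent of $v$.
\begin{itemize}
\item If $z$ is small, let $I(v)$ open the next block $Y_i$. Set $X_i=I(z)$ if $v$ is small, and $X_i=W(v)$ if $v$ is large.
\item If $z$ is large, add $I(v)$ to the block that contains the set of the parent of $z$.
\end{itemize}
At the end, each $X_i$ has at most $r$ elements and lies in the earlier block containing $I(z)$. Every edge of $H$ joins some $X_i$ to $Y_i$. Pad the blocks with new vertices to a common size $t\ge r$, enlarge each $X_i$ inside its block to size $r$, and add a set $X_1=Y_0$ of $r$ new vertices. This gives an $(r,t)$-blownup tree containing $H$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:remarks}

The number of edges of $G$ enters only through \eqref{eq:D}. For each graph $H$ above, we have in fact shown that every $H$-free graph on $n$ vertices satisfies
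\[
\sum_{v}\deg(v)^r\le\binom h2 n^r.
\]
For blownup trees, a bound of order $n^r$ on this sum was obtained by Jiang and Longbrake~\cite{JL}.

The argument needs the earlier neighbours of each new vertex to be independent samples from the common neighbourhood of one stationary tuple. This need not hold for an arbitrary $r$-degenerate bipartite graph. The counterexample to Conjecture~\ref{conj:erdos} shows that some restriction is unavoidable.

The complete graph $K_{h-1}$ shows that, for fixed $r$, the quantity $\binom h2$ in \eqref{eq:bound} cannot be replaced by $o(h)$ if the bound is to hold for all $n$. A linear quantity suffices for forests, by greedy embedding, and for $K_{r,t}$, by \cite{KST}. Our union bound does not decide the general case.

\begin{problem}
Is there, for every $r$, a constant $C_r$ such that $\ex(n,H)\le C_r h^{1/r}n^{2-1/r}$ for every $h$-vertex subgraph $H$ of an $(r,t)$-blownup tree?
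\end{problem}

\end{document}
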